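\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}

\newcommand{\card}{\operatorname{card}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Metr}{\operatorname{Metr}}
\newcommand{\hull}[1]{\mathsf{H}_2(#1)}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

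\begin{document}

\title[Isometry groups and local maxima of metrics]{Isometry groups of proper metric spaces\\
and local maxima of metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Niemiec's characterization of the full isometry groups
of proper metrics on a locally compact Polish space, including its $(1+\eps)$-approximation
statement. It rests on the fact that a generic invariant metric, viewed as a function of a pair
of points, has peaks near every pair, and that the height of a peak determines its position up
to the action of the group. A proper invariant metric is obtained by a direct formula. The main
step is valid in all separable metric spaces, and settles the separable case of a problem
of Niemiec on left invariant metrics.
\end{abstract}
\maketitle

\section{Introduction}

We call a metric \textit{proper} when its closed balls are compact. If $X$ is a locally compact
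Polish space, $\Metr_c(X)$ is the set of proper metrics compatible with its topology, and
$\CC(X,X)$ is the (metrizable) space of its continuous self-maps with the compact-open topology.
Isometries are bijective, and $\Iso(X,d)$ is the group formed by those of $(X,d)$. A metric $d$ is
\textit{$G$-invariant} when $G \subset \Iso(X,d)$.

Gao and Kechris \cite{gk} realized every Polish group as the isometry group of a complete separable
metric space. The space can be taken compact for a compact group (Melleray \cite{mel}) and proper
for a locally compact one (Malicki and Solecki \cite{ms}). Niemiec \cite{nie} solved the finer
problem in which both the space and the action are prescribed. His answer uses the following
notions.

\begin{Def}
A family $\FF \subset \CC(X,X)$ is \textit{pointwise precompact} if every set
$\{f(x)\colon f \in \FF\}$, $x \in X$, has compact closure. It is \textit{evenly continuous} if,
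given $x,y \in X$ and a neighbourhood $W$ of $y$, one can find neighbourhoods $U$ of $x$ and $V$
of $y$ such that $f(U) \subset W$ for all $f \in \FF$ with $f(x) \in V$.
\end{Def}

\begin{Def}
For a group $G$ of bijections of a set $X$ and $x,y \in X$, put
$$G^s(x,y) = \{(g(x),g(y))\colon g \in G\} \cup \{(g(y),g(x))\colon g \in G\}.$$
The \textit{symmetrized $2$-hull} $\hull{G}$ consists of the functions $f\colon X \to X$ such that
$(f(x),f(y)) \in G^s(x,y)$ for all $x,y \in X$. It contains $G$.
\end{Def}

Our purpose is to give a simple proof of

\begin{Thm}[{Niemiec \cite[Theorem~1.7]{nie}}]\label{thm:main}
For a group $G$ of homeomorphisms of a locally compact Polish space $X$ with
$(\card(G),\card(X)) \neq (1,2)$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $G = \Iso(X,d)$ for some $d \in \Metr_c(X)$;
\item $\Metr_c(X)$ contains a $G$-invariant metric, and for every such metric $d$ and every
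   $\eps > 0$ some $\varrho \in \Metr_c(X)$ satisfies $d \le \varrho \le (1+\eps)d$ and
   $\Iso(X,\varrho) = G$;
\item $G$ has the three properties:
   \begin{enumerate}[\upshape({I}so1)]
   \item $G$ is closed in $\CC(X,X)$;
   \item $\DD_K = \{g \in G\colon g(K) \cap K \neq \varnothing\}$ is evenly continuous and
      pointwise precompact for each compact $K \subset X$;
   \item $\hull{G} = G$.
   \end{enumerate}
\end{enumerate}
\end{Thm}

The substance of the theorem is that (iii) implies (ii). We derive this from the next result, which
assumes neither local compactness nor completeness.

\begin{Thm}\label{thm:sep}
Let $(X,d)$ be a separable metric space, $G$ a subgroup of $\Iso(X,d)$ and $\eps > 0$. There is
a $G$-invariant metric $\varrho$ with $d \le \varrho \le (1+\eps)d$ such that $(f(x),f(y))$ lies
in the closure of $G^s(x,y)$ for all $f \in \Iso(X,\varrho)$ and all distinct $x,y \in X$.
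\end{Thm}

The idea is to treat $\varrho$ as a real function on the space of pairs. Generically, this function
has peaks near every pair, and its suprema over two basic balls differ unless the balls come
together modulo $G$. An isometry carries a peak to a peak of the same height, so it cannot move
the peak modulo $G$. Both generic properties come from strict inequalities between suprema. These
are plainly open conditions, and a single perturbation shows that they are dense.

The closest earlier argument, and the only proof of Theorem~\ref{thm:main} known to us, is
the original one in \cite[Section~2]{nie}. From it we take the use of Baire's theorem in a space
of metrics bi-Lipschitz equivalent to $d$, the idea of marking a pair by a value of the metric, and
perturbations of the form $\max(\varrho(x,y),\sup_g |u(g(x)) - u(g(y))|)$. Its three main stages
are not needed here. They are an infinite induction controlling the open sets on which a metric is
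constant \cite[Proposition~2.8]{nie}, the construction of a new set of this kind with an unused
value \cite[Lemmas~2.5 and~2.9]{nie}, and a compactness argument for isometries of varying metrics
\cite[Proposition~2.11]{nie}. In our proof the isometries of $\varrho$ are considered only after
$\varrho$ has been chosen.

Our generic properties are modelled on the classical fact that a typical continuous function
on an interval has a dense set of local maxima, all of different heights (cf.\ \cite{bg}). They
also stand in for the requirement that \textit{all} distances be different. That requirement is
a known source of metrics without symmetries (Rouyer \cite{rou}, Ishiki \cite{is1}), but it forces
the space to be zero-dimensional. For compact spaces of arbitrary dimension, the recent paper
\cite{is2} relies on Theorem~\ref{thm:main}.

For the existence of a proper invariant metric, which is part of (ii), Niemiec quotes the main
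theorem of Abels, Manoussos and Noskov \cite{amn} (generalized by Ancel \cite{anc}). We prove what
is needed in Proposition~\ref{pro:inv}. Taking the supremum of the translates of a metric
on the one-point compactification is a device from \cite[Section~6]{amn}, where it gives a bounded
invariant metric. We first add to that metric the increments of a proper function which oscillates
slowly, in the sense familiar from coarse geometry \cite{roe}. The supremum is then already proper,
and the `measuring stick' and `bridge' constructions of \cite{amn} are avoided. Altogether,
the proof of Theorem~\ref{thm:main} uses only Baire's theorem, the Arzel\`a--Ascoli theorem,
Urysohn's lemma and the metrizability of the one-point compactification.

Section~2 contains the proofs of Theorems~\ref{thm:sep} and~\ref{thm:main}, in this order.
Section~3 applies the former to the problem that closes \cite{nie}.

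\subsection*{Notation and terminology}
A pseudometric $p$ on $X$ is regarded as a function of a pair, so $p(z) = p(x,y)$ for $z = (x,y)$.
For $E \subset X \times X$ we write
$$p[E] = \sup_{z \in E} p(z), \qquad p[\varnothing] = 0.$$
The distance between two sets, or between a point and a set, is the infimum of the distances
between their points. The empty set has diameter $0$ and is at infinite distance from everything.
The orbit of a point $x$ under $G$ is written $G.x$.

\section{Isometry groups of generic invariant metrics}

Until Theorem~\ref{thm:sep} is proved, $(X,d)$, $G$ and $\eps$ are as in its statement. We may
suppose that $\card(X) \ge 2$ and $\eps \le 1$. Give the set
$$Z = \{(x,y) \in X \times X\colon x \neq y\}$$
the metric $D((x,y),(x',y')) = d(x,x') + d(y,y')$, and let $B(z,r)$ denote the open balls
of $(Z,D)$. The sets $G^s(z)$, $z \in Z$, are the orbits of a group of isometries of $(Z,D)$. Hence
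$$\delta(z,w) = D(z,G^s(w)) = D(G^s(z),G^s(w))$$
is a pseudometric on $Z$, and $\delta \le D$. A $G$-invariant metric is constant on each $G^s(z)$.

The first lemma raises a peak at a given pair.

\begin{Lem}\label{lem:peak}
Let $\varrho \ge d$ be a $G$-invariant metric, $z \in Z$ and $t > 1$. There is a $G$-invariant
metric $\lambda$ with $\varrho \le \lambda \le t\varrho$ such that $\lambda[E] < \lambda(z)$ for
every $E \subset Z$ satisfying $\delta(z,E) > 0$ and $\varrho[E] < t\varrho(z)$.
\end{Lem}
\begin{proof}
Write $z = (a,b)$, $c = \varrho(a,b)$ and $\sigma = \min(\varrho,c)$, and put
$$u(x) = \tfrac12\bigl(\sigma(x,b) - \sigma(x,a)\bigr), \qquad
p(x,y) = \sup_{g \in G} |u(g(x)) - u(g(y))|.$$
The function $u$ is $1$-Lipschitz for $\varrho$, and $u(a) - u(b) = c$. So $p$ is a $G$-invariant
pseudometric with $p \le \varrho$ and $p(z) = c$. For $w = (x,y) \in Z$ we have
$$u(x) - u(y) \le c - \tfrac12\bigl(\sigma(x,a) + \sigma(y,b)\bigr)
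\le c - \tfrac12 \min(c,\delta(z,w)).$$
The last expression does not change when $w$ runs over a set of the form $G^s(x,y)$, so it bounds
$p(w)$ too. Thus $p[E] < c$ whenever $\delta(z,E) > 0$. Take $\lambda = \max(\varrho,tp)$. For $E$
as in the statement, $\lambda[E] = \max(\varrho[E],tp[E]) < tc = \lambda(z)$.
\end{proof}

Fix a countable dense set $S \subset Z$, and let $\BB$ be the countable family of balls $B(z,r)$
with $z \in S$ and rational $r > 0$.

\begin{Lem}\label{lem:generic}
There is a $G$-invariant metric $\varrho$ with $d \le \varrho \le (1+\eps)d$ such that:
\begin{enumerate}[\upshape(M1)]
\item $\varrho[A] \neq \varrho[E]$ whenever $A,E \in \BB$ and $\delta(A,E) > 0$;
\item for each $z \in S$ there are arbitrarily small rational $r > 0$ with
   $\varrho[B(z,8r)] = \varrho[B(z,r)]$.
\end{enumerate}
\end{Lem}
\begin{proof}
Consider the Banach space of real functions $\varphi$ on $Z$ with finite norm
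$\|\varphi\| = \sup_{z \in Z} |\varphi(z)|/d(z)$. The $G$-invariant metrics $\varrho \ge d$
of finite norm form a closed subset of it. Those with $\|\varrho - d\| < \eps$ form a relatively
open part $\MM$ of this subset, and so $\MM$ is a nonempty Baire space. For bounded $E \subset Z$
the function $\varrho \mapsto \varrho[E]$ is continuous on $\MM$. Hence each of the following
countably many conditions defines an open subset of $\MM$:
\begin{enumerate}[\upshape(a)]
\item given $A,E \in \BB$ with $\delta(A,E) > 0$: \ $\varrho[A] \neq \varrho[E]$;
\item given $z \in S$ and an integer $n \ge 1$: \ $\varrho[E_{z,r}] < \varrho(z)$ for some rational
   $r \in (0,1/n)$, where $E_{z,r} = \{w \in B(z,8r)\colon \delta(z,w) \ge r\}$.
\end{enumerate}
These open sets are dense. Indeed, let $\varrho \in \MM$ and $t > 1$. At whichever pair
Lemma~\ref{lem:peak} is applied, the resulting metric satisfies $\|\lambda - \varrho\| \le 2(t-1)$,
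and in particular $\lambda \in \MM$ if $t$ is close to $1$. So it is enough to make $\lambda$
satisfy the condition in question.

If $\varrho$ fails (a), then $\varrho[E] = \varrho[A] \in (0,\infty)$, and some $z \in A$ has
$t\varrho(z) > \varrho[E]$. The lemma, applied at $z$, gives
$\lambda[E] < \lambda(z) \le \lambda[A]$. For (b), use the continuity of $\varrho$ at $z$ to pick
a rational $r \in (0,1/n)$ with $\varrho[B(z,8r)] < t\varrho(z)$. The lemma, applied at $z$, gives
$\lambda[E_{z,r}] < \lambda(z)$.

By Baire's theorem, some $\varrho \in \MM$ satisfies all the conditions. Then (M1) holds. Let $z$
and $r$ be as in (b), and let $w \in B(z,8r)$. Either $w \in E_{z,r}$, and then
$\varrho(w) < \varrho(z)$, or $G^s(w)$ meets $B(z,r)$. In both cases
$\varrho(w) \le \varrho[B(z,r)]$, which gives (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Take $\varrho$ from Lemma~\ref{lem:generic} and let $f \in \Iso(X,\varrho)$. The bijection
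$F(x,y) = (f(x),f(y))$ of $Z$ satisfies $\varrho \circ F = \varrho$. Since $d \le \varrho \le 2d$,
both $F$ and $F^{-1}$ are $2$-Lipschitz for $D$. Let $z \in S$, let $r$ be as in (M2), and choose
$w \in S$ with $D(w,F(z)) < r$. Then
$$F(B(z,r)) \subset B(w,3r) \subset B(F(z),4r) \subset F(B(z,8r)).$$
By (M2), the supremum of $\varrho$ over each of the two outer sets equals $\varrho[B(z,r)]$. Hence
$\varrho[B(w,3r)] = \varrho[B(z,r)]$, and (M1) forces $\delta(B(z,r),B(w,3r)) = 0$. It follows that
$\delta(z,F(z)) \le 5r$. As $r$ is arbitrarily small, $\delta(z,F(z)) = 0$. By continuity, this
equality extends from $S$ to $Z$, and it says that $F(z)$ is in the closure of $G^s(z)$.
\end{proof}

Three facts remain to be established before Theorem~\ref{thm:main} can be deduced. The first is
the form of the theorem of \cite{amn} that we need.

\begin{Pro}\label{pro:inv}
If a group $G$ of homeomorphisms of a locally compact Polish space $X$ satisfies \textup{(Iso2)},
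then $\Metr_c(X)$ contains a $G$-invariant metric.
\end{Pro}
\begin{proof}
For sequences $(g_k)$ in $G$ and $(x_k)$ in $X$,
\begin{equation}\label{eqn:even}
x_k \to x \ \text{ and } \ g_k(x) \to y \quad \implies \quad g_k(x_k) \to y,
\end{equation}
because all $g_k$ belong to the evenly continuous family $\DD_L$, where $L$ is the compact set
$\{x,y,g_1(x),g_2(x),\ldots\}$. Consequently $\bigcup_{g \in \DD_K} g(K)$ is relatively compact for
each compact $K$: if $g_k \in \DD_K$ and $x_k \in K$, then, by pointwise precompactness,
\eqref{eqn:even} applies to a subsequence. We can therefore choose compact sets $K_1,K_2,\ldots$
covering $X$ such that $K_n \subset \Int K_{n+1}$ and $g(K_n) \subset K_{n+1}$ for all
$g \in \DD_{K_n}$. Every compact set lies in some $K_n$, and for $g \in G$,
\begin{equation}\label{eqn:step}
x,y,g(x) \in K_n \quad \implies \quad g(y) \in K_{n+1}.
\end{equation}

Let $v_n\colon X \to [0,1]$ be continuous, equal to $0$ on $K_n$ and to $1$ off $K_{n+1}$. The sum
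$v = \sum_n v_n/n$ is locally finite, hence continuous. The sets $\{v \le C\}$ are compact, because
the harmonic series diverges. Take a compatible metric $\theta$ on the one-point compactification
of $X$ and define
$$e(x,y) = \theta(x,y) + |v(x) - v(y)|, \qquad d(x,y) = \sup_{g \in G} e(g(x),g(y)).$$
Then $e \in \Metr_c(X)$, $d \ge e$, and $d$ is $G$-invariant. To conclude that $d \in \Metr_c(X)$,
it suffices to show that $d$ is finite and that $x_k \to x$ implies $d(x,x_k) \to 0$.

On the shell $A_n = K_{n+3} \setminus K_n$ only $v_n$, $v_{n+1}$ and $v_{n+2}$ can be nonconstant,
so
$$\diam_e A_n \le \diam_\theta (X \setminus K_n) + 3/n \to 0.$$
Moreover, for $x,y \in K_m$ and $g \in G$,
\begin{equation}\label{eqn:shell}
g(x),g(y) \in K_{m+2} \quad \text{or} \quad g(x),g(y) \in A_n \text{ for some } n \ge m.
\end{equation}
Indeed, if $g(x) \in K_{m+1}$, then \eqref{eqn:step} gives the first alternative. Otherwise
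$g(x) \in K_{n+2} \setminus K_{n+1}$ with $n \ge m$. Then $g(y) \in K_{n+3}$ by \eqref{eqn:step},
and $g(y) \notin K_n$ by \eqref{eqn:step} with $x$ and $y$ exchanged.

By \eqref{eqn:shell}, $d$ is finite. Suppose $x_k \to x$ and $e(g_k(x),g_k(x_k)) > \eta > 0$ for
all $k$, where $g_k \in G$. Choose $m$ such that $K_m$ contains $x$ and all $x_k$, and
$\diam_e A_n \le \eta$ for $n \ge m$. By \eqref{eqn:shell}, the points $g_k(x)$ lie in $K_{m+2}$,
so they converge along a subsequence. By \eqref{eqn:even}, the points $g_k(x_k)$ converge along it
to the same limit, a contradiction.
\end{proof}

The second fact is standard.

\begin{Lem}\label{lem:AA}
Let $(X,d)$ be a proper metric space and $(g_k)$ a sequence in $\Iso(X,d)$ such that $(g_k(a))$ is
bounded for some $a \in X$. Then a subsequence converges in $\CC(X,X)$ to an element
of $\Iso(X,d)$.
\end{Lem}
\begin{proof}
Both $g_k(x)$ and $g_k^{-1}(x)$ are within $d(x,a) + d(g_k(a),a)$ of $a$. By the Arzel\`a--Ascoli
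theorem, along a subsequence $g_k \to g$ and $g_k^{-1} \to h$ in $\CC(X,X)$. The map $g$ preserves
$d$. It is onto, since $d(g(h(x)),x) = \lim_k d(h(x),g_k^{-1}(x)) = 0$.
\end{proof}

The third accounts for the excluded pair of cardinalities. It is the injective case
of \cite[Lemma~2.3]{nie}, with a shorter proof.

\begin{Lem}\label{lem:diag}
Let $G$ be a group of bijections of a set $X$ with $(\card(G),\card(X)) \neq (1,2)$. If
$f\colon X \to X$ is injective and $(f(x),f(y)) \in G^s(x,y)$ whenever $x \neq y$, then
$f \in \hull{G}$.
\end{Lem}
\begin{proof}
Otherwise $f(x) \notin G.x$ for some $x$. Then for each $y \neq x$ there is $g \in G$ with
$f(x) = g(y)$ and $f(y) = g(x)$. The first equality shows that $y \notin G.x$, so $G.x = \{x\}$.
The second now reads $f(y) = x$ for all $y \neq x$. Since $f$ is injective, $X$ consists of the two
points $x$ and $f(x)$. As $G$ fixes $x$, it is trivial, and this is the excluded case.
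\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose $X \neq \varnothing$. Clearly (ii) implies (i).

(iii)$\implies$(ii). By Proposition~\ref{pro:inv}, $\Metr_c(X)$ contains a $G$-invariant metric.
Given any such metric $d$ and $\eps > 0$, take $\varrho$ from Theorem~\ref{thm:sep}. Then
$G \subset \Iso(X,\varrho)$, and $\varrho \in \Metr_c(X)$ because $d \le \varrho \le (1+\eps)d$.
The sets $G^s(x,y)$ are closed: if $g_k \in G$ and the pairs $(g_k(x),g_k(y))$ converge, then
by Lemma~\ref{lem:AA} and (Iso1) their limit is $(g(x),g(y))$ for some $g \in G$. So every
$f \in \Iso(X,\varrho)$ satisfies the hypothesis of Lemma~\ref{lem:diag}, and
$f \in \hull{G} = G$.

(i)$\implies$(iii). Let $G = \Iso(X,d)$. Lemma~\ref{lem:AA} gives (Iso1). The inequality
$d(g(x'),y) \le d(x',x) + d(g(x),y)$ shows that the whole of $G$ is evenly continuous. For
$g \in \DD_K$ we have $d(g(x),K) \le \max_{a \in K} d(x,a)$, so $\DD_K$ is pointwise precompact.
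This is (Iso2).

Finally, every $f \in \hull{G}$ preserves $d$, and a classical argument shows that it is onto. Fix
$a \in X$ and $g \in G$ with $g(a) = f(a)$, and put $h = g^{-1} \circ f$. For each $x \in X$
the iterates $h^k(x)$ lie on a compact sphere about $a$, so
$$\inf_{j \ge 1} d(x,h^j(x)) = \inf_{k < l} d(h^k(x),h^l(x)) = 0.$$
Thus $h(X)$ is dense in $X$. It is also complete, so $h(X) = X$. Hence $f \in \Iso(X,d) = G$, which
proves (Iso3).
\end{proof}

\section{Isometry groups of separable metric groups}

Let $\LL(H)$ be the group of left translations of a topological group $H$. The \textit{iso-groups}
of \cite{nie} are, by \cite[Theorem~3.5]{nie}, exactly the groups with $\hull{\LL(H)} = \LL(H)$.
Niemiec proved that a locally compact Polish iso-group carries a compatible metric whose isometry
group is $\LL(H)$, and asked whether this holds for all metrizable iso-groups. Since
Theorem~\ref{thm:sep} needs no compactness, the answer is positive for all separable ones, and
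in particular for Polish ones. Our method does not reach nonseparable groups; for discrete groups,
compare Sutherland \cite{sut}.

\begin{Cor}
Every separable metrizable group $H$ has a compatible left invariant metric $\varrho$ with
$\Iso(H,\varrho) = \hull{\LL(H)}$.
\end{Cor}
\begin{proof}
By the Birkhoff--Kakutani theorem, $H$ has a compatible left invariant metric $d$. Apply
Theorem~\ref{thm:sep} with $G = \LL(H)$ and $\eps = 1$ to get $\varrho$. The sets
$$G^s(x,y) = \bigl\{(a,b) \in H \times H\colon a^{-1}b \in \{x^{-1}y,\,y^{-1}x\}\bigr\}$$
are closed, and $G^s(x,x)$ is the whole diagonal. Hence $\Iso(H,\varrho) \subset \hull{G}$.

Conversely, each $f \in \hull{G}$ preserves $\varrho$, and so is injective. To see that it is onto,
argue as in \cite[Lemma~3.3]{nie}. After composing with a translation, we may suppose that $f$
fixes the neutral element. The displayed formula then gives $f(x) \in \{x,x^{-1}\}$ for all $x$.
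Being injective, $f$ permutes each of the sets $\{x,x^{-1}\}$, and these cover $H$.
\end{proof}

\end{document}
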